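\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{ques1}{Question 1}
\newtheorem*{ques2}{Question 2}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\To}{\longrightarrow}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ord}{\mathrm{ord}}
\numberwithin{equation}{section}

\begin{document}

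\title[Subgroups obstructing the Hasse principle on curves]
{Curves with prescribed finite subgroups of the Brauer group
required to obstruct the Hasse principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{curves, Brauer group, Brauer--Manin obstruction}
\thanks{\textit{MSC 2020} : 11G30, 14G12, 14F22}

\begin{abstract}
We study how large a subgroup of the Brauer group of a curve over a number
field has to be in order to obstruct the Hasse principle.

For every number field and every non-zero finite abelian group $B$, we
construct a curve on which $B$ obstructs the Hasse principle, while any other
obstructing subgroup contains a copy of $B$ or involves one of finitely many
exceptional primes. These primes can be made as large as one wishes. The
curves are covers that become purely inseparable modulo one place.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a number field $k$ having points
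over every completion of $k$. Manin \cite{Manin} observed that the reciprocity
law of class field theory forces the rational points of $X$ to be orthogonal to
$\Br(X)$ for the pairing
$$X(\A_k)\times\Br(X)\To\Q/\Z,\qquad
\langle (x_v),\beta\rangle=\sum_v\inv_v\,\beta(x_v).$$
A subgroup $B\subset\Br(X)$ is said to \emph{obstruct the Hasse principle}, or
simply to \emph{obstruct}, if the set $X(\A_k)^B$ of adelic points orthogonal to
$B$ is empty. Following Scharaschkin \cite{Scharaschkin} and Skorobogatov
\cite{Sk}, one expects that on a curve every failure of the Hasse principle
arises in this way; see \cite{Poonen} and \cite{Stoll} for evidence.

By compactness, an obstructing subgroup always contains a finite one. How
complicated must this finite group be? For rationally connected varieties the
answer is known. J.~Berg, C.~Pagano, B.~Poonen, M.~Stoll, N.~Triantafillou,
B.~Viray and I.~Vogt \cite{Berg} found conic bundle surfaces on which any
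prescribed number of classes of order $2$ is needed. Y.~Liang and Y.~Liu
\cite{LL} then showed that every non-zero finite abelian group is the smallest
obstructing subgroup on some normic bundle, provided that $k$ contains enough
roots of unity. We consider the corresponding questions in dimension one.

\begin{ques1}
Which finite abelian groups occur as an obstructing subgroup of least order in
the Brauer group of a curve over $k$?
\end{ques1}

\begin{ques2}
Fix $n\geq2$. If the $n$-primary part of the Brauer group of a curve over $k$
obstructs, can the number of classes needed from it be arbitrarily large?
\end{ques2}

The varieties in \cite{Berg} and \cite{LL} have finite Brauer group modulo
constants, and the proofs begin by listing all its elements. A curve $C$ of
positive genus is very different. The group $\Br(C)/\Br(k)$ is infinite, and
every place of $k$, including those of good reduction, may take part in an
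obstruction. A curve drawn on one of the above varieties inherits the
obstruction, but nothing prevents a single new class from obstructing on it. To
bound the obstructing subgroups from below, one must produce adelic points
orthogonal to classes about which nothing is known. The closest result that we
know of is due to B.~Creutz, B.~Viray and J.~F.~Voloch \cite{CVV}. They ask which
primary parts of $\Br(C)$ can obstruct, and they give curves with a
Brauer--Manin obstruction on which the odd part does not obstruct.

Our main result answers both questions.

\begin{thm}[Theorem \ref{main}]
Let $k$ be a number field, let $B$ be a non-zero finite abelian group and let
$m$ be any positive multiple of its exponent. Then there exist a curve $C$ over
$k$, with $C(\A_k)\neq\varnothing$, and an integer $t$ prime to $m$ such that the
following hold.
\begin{enumerate}
\item The group $B$ embeds in $\Br(C)$. It obstructs the Hasse principle, and
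none of its proper subgroups does.
\item Every obstructing subgroup of $\Br(C)$ without $t$-torsion contains a
subgroup isomorphic to $B$.
\end{enumerate}
\end{thm}

Thus every non-zero finite abelian group occurs in Question 1, and the answer to
Question 2 is yes for every $n$. No roots of unity are needed, so one may take
$k=\Q$. Note that (2) applies to all classes of order prime to $t$, with no bound
on that order. On the other hand, it says nothing about classes whose order has
a factor in common with $t$. In particular we do \emph{not} prove that many
generators are needed when one may use classes of these large exceptional
orders. Proposition \ref{chabauty} explains why we do not expect this for our
curves.

The curve $C$ is a fibre product, defined by an equation
\begin{equation}\tag{$\star$}\label{star}
\psi(P)=h(s),
\end{equation}
where $P$ runs over a hyperelliptic curve $C_0$, and where $\psi:C_0\to\PP^1$ and
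$h:\PP^1\to\PP^1$ have distinct prime degrees. In Section \ref{base} we choose
$C_0$, a place $w$ and a copy of $B$ in $\Br(C_0)$. In Section \ref{cover} we
choose $\psi$ and $h$. Pulling back along a map of the line in order to shrink
the sets of local points is the technique of \cite{Berg}, also used in
\cite{LL}. At each place other than $w$, the unknown classes are neutralised by a
totally ramified local point, an idea that we take from \cite{CVV}. The new
ingredient concerns the place $w$. There we make $h$ purely inseparable modulo
$w$. The cover then loses all the unwanted $k_w$-points, but on the points that
we keep its Brauer classes behave like those of $C_0$. This is proved in Section
\ref{required}.

\section{Notation and preliminaries}

\subsection{Notation and conventions}

Throughout, $k$ is a number field. For a finite place $v$ we write $\OO_v$,
$\mm_v$ and $\F_v$ for the valuation ring of $k_v$, its maximal ideal and its
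residue field. A \emph{curve} is smooth, projective and geometrically integral.
A bar over a point or a function denotes its reduction. For a finite abelian
group $B$ we put $\widehat B=\Hom(B,\Q/\Z)$, and we identify $B$ with the dual of
$\widehat B$. For a torsion abelian group $A$, we write $A^{(t)}$ for the subgroup
of elements of order prime to $t$. The primes dividing $t$ act invertibly on
$A^{(t)}$.

\subsection{Preliminaries}

We collect the standard facts that will be used, together with one elementary
construction.

\subsubsection{Evaluation on divisors}
Let $Y$ be a curve over a field $L$ of characteristic $0$. For $\beta\in\Br(Y)$
and a divisor $D=\sum n_PP$, put
$$\beta(D)=\sum n_P\,\Cor_{L(P)/L}\,\beta(P)\in\Br(L).$$
This depends only on the class of $D$ in $\Pic(Y)$ and is compatible with
extension of $L$. If $\pi:Y'\to Y$ is a finite morphism of curves, then
$(\pi^*\beta)(D')=\beta(\pi_*D')$. See \cite{Lichtenbaum} or
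\cite[Chapter 6]{CTS}.

\subsubsection{Line bundles over $\OO_w$}

\begin{lem}\label{divisible}
Let $\mathcal Y$ be a proper $\OO_w$-scheme and let $n$ be invertible in $\OO_w$.
A line bundle on $\mathcal Y$ that is trivial on the special fibre
$\overline{Y}$ belongs to $n\Pic(\mathcal Y)$.
\end{lem}

\begin{proof}
The Kummer sequence embeds $\Pic(\mathcal Y)/n$ in $\HH^2(\mathcal Y,\mu_n)$. By
proper base change \cite[VI.2.7]{MilneEC}, this group is isomorphic to
$\HH^2(\overline Y,\mu_n)$.
\end{proof}

\subsubsection{Points in a given divisor class}

\begin{lem}\label{weil}
Let $Y$ be a curve of genus $g\geq1$ over a field $\F$ with $Q$ elements, let
$y_0\in Y(\F)$, and let $\Phi$ be a quotient of $\Pic^0(Y)$. Suppose that
$$Q+1-2\bigl(|\Phi|(g-1)+1\bigr)\sqrt Q>|\Phi|.$$
Then every element of $\Phi$ is the image of $y-y_0$ for some
$y\in Y(\F)\setminus\{y_0\}$.
\end{lem}

\begin{proof}
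Unramified class field theory \cite[Chapter VI]{SerreAG} provides a
geometrically connected \'etale $\Phi$-torsor over $Y$ in which the Frobenius
element of $y\in Y(\F)$ is the image of $y-y_0$. Given $\varphi\in\Phi$, twist
this torsor by the constant torsor with Frobenius $-\varphi$. The result is a
curve of genus $|\Phi|(g-1)+1$ whose $\F$-points lie over points $y$ such that
$y-y_0$ maps to $\varphi$. By the Weil bound it has more than $|\Phi|$ rational
points, and at most $|\Phi|$ of them lie over $y_0$.
\end{proof}

\subsubsection{Polynomials with a root at all places but one}

\begin{lem}\label{roots}
Let $w$ be a finite place of residue characteristic $p\geq11$. There exists a
monic separable polynomial $G\in k[s]$ of degree $p$ such that
\begin{enumerate}
\item $G\in\OO_w[s]$ and $G\equiv s^p\bmod\mm_w$;
\item $G$ is reducible and has no root in $k_w$;
\item $G$ has a root in $k_v$ for every place $v\neq w$.
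\end{enumerate}
\end{lem}

\begin{proof}
Let $a\in k$ be a uniformiser at $w$, and let $u\in k$ be a unit at $w$ that is
not a square in $\F_w$. At a finite place $v\nmid2$ where $a$ and $u$ are units,
one of $a$, $au$, $a^2u$ is a square. By weak approximation there exists
$c\in k^*$ with $\ord_w(c)=3$ that is a square at the finitely many other places
different from $w$. Put
$$G=(s^2-a)(s^2-au)(s^2-a^2u)(s^2-c)(s^{p-8}-a).$$
The five factors are distinct and irreducible over $k_w$, and they have degree at
least $2$. All the assertions follow.
\end{proof}

\section{Brauer classes with prescribed evaluation at one place}\label{base}

In this section and the next, we fix a non-zero finite abelian group $B$ and a
positive multiple $m$ of its exponent. Choose $g\geq1$ such that $B$ can be
generated by $2g$ elements. Let $C_0$ be the curve of genus $g$ over $k$ with
affine equation
$$Y^2=X^{2g+1}+1.$$
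Let $P_0\in C_0(k)$ be its point at infinity and $J$ its Jacobian. Since
$X^{2g+1}+1$ has exactly one real root, the space $C_0(k_v)$ is connected for
every archimedean place $v$. We put $K=k(J[m])$.

\subsection{The choice of a place}

For a place $w\nmid m$ of good reduction, let $\overline C_0$ be the reduction of
$C_0$. Let $\Phi_w$ be the $m$-primary part of $J(\F_w)=\Pic^0(\overline C_0)$,
regarded also as a quotient of $J(\F_w)$. For $y\in\overline C_0(\F_w)$ we write
$[y]\in\Phi_w$ for the image of $y-\overline P_0$.

\begin{lem}\label{place}
There exists a place $w$ of good reduction for $C_0$, of residue characteristic
$p\geq11$ not dividing $m$, such that
\begin{enumerate}
\item $w$ splits completely in $K$;
\item the map $y\mapsto[y]$ sends $\overline C_0(\F_w)\setminus\{\overline P_0\}$
onto $\Phi_w$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a place $w_0\nmid m$ of good reduction that splits completely in $K$, and an
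integer $r\geq1$ such that $m^r$ kills $\Phi_{w_0}$. By Chebotarev's theorem,
infinitely many places $w\nmid m$ of good reduction have the same Frobenius class
as $w_0$ in $k(J[m^{r+1}])$. They split completely in $K$, and they satisfy
$$J(\F_w)[m^{r+1}]\simeq J(\F_{w_0})[m^{r+1}]=\Phi_{w_0}.$$
As this group is killed by $m^r$, it is the whole $m$-primary part of $J(\F_w)$.
Hence $|\Phi_w|$ is the same for all these places, and Lemma \ref{weil} applies
as soon as the residue characteristic is large enough.
\end{proof}

We fix such a place $w$ and write $\Phi=\Phi_w$. Let $\CC_0$ be the smooth
projective model of $C_0$ over $\OO_w$. By Lemma \ref{place}(1) we have
$J(\F_w)[m]\simeq(\Z/m\Z)^{2g}$, and hence $\widehat\Phi[m]\simeq(\Z/m\Z)^{2g}$.
We fix an embedding $B\subset\widehat\Phi[m]$. It induces a surjection
$$\Phi\To\widehat B,\qquad\varphi\mapsto\varphi_{|B}.$$

\subsection{The choice of Brauer classes}

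\begin{prop}\label{classes}
There exists a homomorphism $j:B\to\Br(C_0)$ such that, for all $b\in B$,
$$j(b)(P_0)=0\quad\text{and}\quad
\inv_w\,j(b)(P)=b([\overline P])\ \text{ for all }P\in C_0(k_w).$$
The set $S$ of places $v\neq w$ for which some $j(b)$ is not identically zero on
$C_0(k_v)$ is finite and contains no archimedean place.
\end{prop}

\begin{proof}
Choose a place $w_1$ of $K$ above $w$, so that $K_{w_1}=k_w$. For each of the
curves $C_{0,K}$, $C_{0,k_w}$, $\CC_0$ and $\overline C_0$, consider the subgroup
of $\HH^1(-,\Z/m\Z)$ formed by the classes that vanish on $P_0$. The Galois group
of $K$ acts trivially on $\HH^1(C_{0,\overline k},\Z/m\Z)=\Hom(J[m],\Z/m\Z)$. By
the Hochschild--Serre spectral sequence and smooth proper base change, the four
subgroups are all identified with this group by the restriction maps. By
unramified class field theory, the last one is
$\Hom(J(\F_w),\Z/m\Z)=\widehat\Phi[m]$. We obtain a homomorphism
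$$B\To\HH^1(C_{0,K},\Z/m\Z),\qquad b\mapsto\chi_b,$$
with the following properties. The class $\chi_b$ vanishes at $P_0$. For
$P\in C_0(K_{w_1})$, the character $\chi_b(P)$ is unramified and takes the value
$b([\overline P])$ on the Frobenius element.

Let $\varpi\in K^*$ be a uniformiser at $w_1$ and an $m$-th power at the other
places above $w$. Denote by $(\varpi)_m$ its class in $\HH^1(K,\mu_m)$, and put
$$j(b)=\Cor_{K/k}\bigl(\chi_b\smile(\varpi)_m\bigr).$$
Clearly $j(b)(P_0)=0$. For $P\in C_0(k_w)$, the invariant of $j(b)(P)$ is a sum
over the places of $K$ above $w$, and only $w_1$ contributes. The invariant of
the cup product of an unramified character with a uniformiser is the value of the
character on Frobenius \cite[Chapter XIV, \S1]{SerreLF}. This gives the formula.

The finitely many classes $j(b)$ extend to a smooth projective model of $C_0$
over a dense open subset of $\mathrm{Spec}(\OO_k)$. As $\Br(\OO_v)=0$, the set
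$S$ is finite. At an archimedean place, $j(b)$ is constant on the connected space
$C_0(k_v)$ and vanishes at $P_0$.
\end{proof}

\section{Covers that are purely inseparable modulo one place}\label{cover}

We keep the notation of Section \ref{base}. Let $\Lambda$ be a non-empty subset
of $\widehat B$. The residue classes that we wish to keep are the elements of
$$\mathcal R=\bigl\{y\in\overline C_0(\F_w)\setminus\{\overline P_0\}\ \bigm|\
[y]_{|B}\in\Lambda\bigr\}.$$

\subsection{The two maps to the line}

Let $G$ be given by Lemma \ref{roots}. It has no zero on the compact set $\OO_w$,
so there is an integer $e\geq0$ such that $\ord_wG(s)\leq e$ for all
$s\in\OO_w$.

By weak approximation, choose $F\in k[s]$ of degree $p$ such that
\begin{itemize}
\item $F\in\OO_w[s]$ and $F\equiv1+as^p\bmod\mm_w^2$, where $a$ is a uniformiser
at $w$;
\item $F$ has no root in $k_v$ for $v\in S$.
\end{itemize}
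The second condition can be met because the places of $S$ are finite, so that
each $k_v$ has an extension of degree $p$. The reciprocal polynomial of $F$ is
Eisenstein at $w$. Hence $F$ is irreducible, and it is prime to $G$ by Lemma
\ref{roots}(2).

\begin{lem}\label{h}
Let $\lambda\in k$ be a unit at $w$ and put $h=\lambda F/G$.
\begin{enumerate}
\item The map $h$ extends to a finite flat endomorphism of $\PP^1_{\OO_w}$ of
degree $p$, whose reduction is $s\mapsto\overline\lambda s^{-p}$.
\item For all $s\in\PP^1(k_w)$ we have $-e\leq\ord_wh(s)\leq1$. Moreover
$\ord_wh(\infty)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
The binary forms of degree $p$ attached to $\lambda F$ and $G$ reduce to
$\overline\lambda s_0^p$ and $s_1^p$, where $s=s_1/s_0$. This gives (1). If
$s\in\OO_w$, then $F(s)$ is a unit and $0\leq\ord_wG(s)\leq e$. If
$\ord_w(s)=-r<0$, then the leading terms dominate, so that $\ord_wF(s)=1-pr$ and
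$\ord_wG(s)=-pr$. Finally, $h(\infty)$ is the leading coefficient of $\lambda F$.
\end{proof}

We now choose $\psi$ so that on every unwanted residue disc it takes only values
that $h$ omits.

\begin{lem}\label{psi}
There exist a prime $q>\max(e,p,m)$ and a function $\psi\in k(C_0)$ with polar
divisor $qP_0$ such that the following hold.
\begin{enumerate}
\item The function $\psi$ extends to a finite flat morphism
$\CC_0\to\PP^1_{\OO_w}$ of degree $q$.
\item At each $y\in\mathcal R$, this morphism is \'etale and
$\overline\psi(y)=0$.
\item If $P\in C_0(k_w)$ and $\overline P\notin\mathcal R$, then either
$\psi(P)=\infty$, or $\ord_w\psi(P)<-e$, or $\ord_w\psi(P)\geq2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal P_0\subset\CC_0$ be the closure of $P_0$, a relatively ample
divisor. For $y\in\overline C_0(\F_w)$, let $\mm_y$ be the maximal ideal of the
two-dimensional local ring $\OO_{\CC_0,y}$. Let $T\subset\CC_0$ be the finite
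closed subscheme defined by the ideals $\mm_y^2$ for all these $y$. By Serre
vanishing, the map
$$\HH^0(\CC_0,\OO(q\mathcal P_0))\To\HH^0(T,\OO(q\mathcal P_0)_{|T})$$
is surjective for every sufficiently large prime $q$. Therefore there is a
section $\psi$ such that
\begin{itemize}
\item $\psi$ generates $\OO(q\mathcal P_0)$ at $\overline P_0$;
\item $\overline\psi$ has a simple zero at each $y\in\mathcal R$;
\item $\psi\in\mm_y^2$ at each other point $y\in\overline C_0(\F_w)$.
\end{itemize}
These conditions define a non-empty open subset of
$\HH^0(C_0,\OO(qP_0))\otimes_kk_w$, so we may take $\psi$ defined over $k$.

The sections $\psi$ and $1$ generate the ample line bundle
$\OO(q\mathcal P_0)$. They define a finite morphism of degree $q$, which is flat
because its source and target are regular. This proves (1), and (2) follows from
the second condition. Near $\overline P_0$, the function $\psi$ is a unit times
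$\tau^{-q}$, where $\tau$ is a local equation of $\mathcal P_0$. So
$\overline P=\overline P_0$ implies $P=P_0$ or $\ord_w\psi(P)\leq-q<-e$. In the
remaining case of (3), the third condition gives $\psi(P)\in\mm_w^2$.
\end{proof}

It remains to choose the constant $\lambda$.

\begin{lem}\label{lambda}
One can choose $\lambda\in k$, a unit at $w$, such that $h=\lambda F/G$ has the
following properties.
\begin{enumerate}
\item The branch loci of $h$ and $\psi$ in $\PP^1_k$ are disjoint.
\item If $v\in S$, $P\in C_0(k_v)$ and $\psi(P)\in h(\PP^1(k_v))$, then
$j(b)(P)=0$ for all $b\in B$.
\end{enumerate}
\end{lem}

\begin{proof}
The polynomials $F$ and $G$ are separable, coprime and of the same degree. So
neither $0$ nor $\infty$ is a branch point of $F/G$, and (1) holds for all but
finitely many $\lambda$.

For $v\in S$, the classes $j(b)$ all vanish on an open neighbourhood $W_v$ of
$P_0$ in $C_0(k_v)$. The function $\psi$ is bounded on the compact set
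$C_0(k_v)\setminus W_v$. The function $F/G$ has no zero on $\PP^1(k_v)$, so it is
bounded away from $0$ there. Hence (2) holds once $|\lambda|_v$ is large for all
$v\in S$. Weak approximation provides infinitely many such $\lambda$ that are
units at $w$.
\end{proof}

\subsection{The curve and its local points}

Let $C\subset C_0\times\PP^1$ be defined by the equation \eqref{star}. We denote
its projections by
$$\pi:C\To C_0\quad\text{and}\quad f:C\To\PP^1.$$
They have degrees $p$ and $q$ respectively. The scheme $C$ is smooth by Lemma
\ref{lambda}(1). Each of its geometric components covers both factors, so its
degree over the common target of $\psi$ and $h$ is divisible by $pq$. Thus $C$ is
geometrically integral. Let $H=f^*(\infty)$, a divisor of degree $q$ on $C$.
Since $\pi^*P_0$ has degree $p$, the curve $C$ has a zero-cycle of degree one.

The same equation defines an $\OO_w$-model $\CC\subset\CC_0\times\PP^1_{\OO_w}$
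of $C$. We do not claim that $\CC$ is regular.

\begin{prop}\label{localpoints}
The curve $C$ has the following properties.
\begin{enumerate}
\item For each place $v\neq w$, there is a point $z_v\in C(k_v)$ such that $qz_v$
is linearly equivalent to $H$ on $C_{k_v}$.
\item For $v\neq w$ and $b\in B$, the class $\pi^*j(b)$ vanishes on $C(k_v)$.
\item For each $x\in C(k_w)$, the reduction of $\pi(x)$ belongs to $\mathcal R$.
\item For each $y\in\mathcal R$, there is a point $x_y\in C(k_w)$ such that
$P_y=\pi(x_y)$ reduces to $y$, and such that for every $n$ prime to $p$ we have
$$\pi^*P_y-p\,x_y\in n\Pic(C_{k_w}).$$
\end{enumerate}
\end{prop}

\begin{proof}
(1). Let $s_v\in k_v$ be a root of $G$. Then $h(s_v)=\infty$, so the fibre of $f$
above $s_v$ is isomorphic to the fibre $qP_0$ of $\psi$ above $\infty$. It is
therefore equal to $qz_v$ with $z_v=(P_0,s_v)$.

(2). For $v\notin S$ this is the definition of $S$. For $v\in S$ it is Lemma
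\ref{lambda}(2).

(3). Compare Lemma \ref{h}(2) with Lemma \ref{psi}(3).

(4). The morphism $\psi$ is \'etale at $y$, and $\overline\psi(y)=0$ is the
reduction of $h(\infty)$. By Hensel's lemma there is a point $P_y\in C_0(k_w)$
reducing to $y$ with $\psi(P_y)=h(\infty)$. Put $x_y=(P_y,\infty)$.

The morphism $f:\CC\to\PP^1_{\OO_w}$ is a base change of $\psi$, so it is \'etale
at $\overline x_y$. Hence $\CC$ is smooth over $\OO_w$ at $\overline x_y$, and the
closure $\mathcal X$ of $x_y$ is a relative Cartier divisor on $\CC$. Let
$\mathcal P\subset\CC_0$ be the closure of $P_y$.

The morphism $\pi:\CC\to\CC_0$ is a base change of $h$. By Lemma \ref{h}(1), it
is finite flat of degree $p$ and it is radicial on the special fibre. Thus the
restriction of $\pi^*\mathcal P$ to the special fibre is an effective Cartier
divisor of degree $p$ supported at the smooth rational point $\overline x_y$. It
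must be $p\,\overline x_y$. It follows that $\OO(\pi^*\mathcal P-p\mathcal X)$ is
trivial on the special fibre of $\CC$. We apply Lemma \ref{divisible} and
restrict to the generic fibre.
\end{proof}

\section{Subgroups required to obstruct the Hasse principle}\label{required}

We can now prove the theorem announced in the introduction.

\begin{thm}\label{main}
Let $k$ be a number field, let $B$ be a non-zero finite abelian group and let $m$
be any positive multiple of its exponent. Then there exist a curve $C$ over $k$,
with $C(\A_k)\neq\varnothing$, and an integer $t$ prime to $m$ such that the
following hold.
\begin{enumerate}
\item The group $B$ embeds in $\Br(C)$. It obstructs the Hasse principle, and
none of its proper subgroups does.
\item Every obstructing subgroup of $\Br(C)^{(t)}$ contains a subgroup isomorphic
to $B$.
\end{enumerate}
\end{thm}

The answers to Questions 1 and 2 are special cases.

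\begin{cor}
Let $k$ be a number field.
\begin{enumerate}
\item For every non-zero finite abelian group $B$, there is a curve $C$ over $k$
with $C(\A_k)\neq\varnothing$ such that, up to isomorphism, $B$ is the only
obstructing subgroup of $\Br(C)$ of order at most $|B|$.
\item For all $n\geq2$ and $N\geq1$, there is a curve $C$ over $k$ with
$C(\A_k)\neq\varnothing$ on which $N$ classes of order $n$ obstruct, while no
$N-1$ classes of order dividing a power of $n$ do.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), take $m=|B|!$. Every group of order at most $|B|$ then has order prime to
$t$. For (2), take $B=(\Z/n\Z)^N$ and $m=n$. A subgroup of an abelian group with
$N-1$ generators is again generated by $N-1$ elements.
\end{proof}

\subsection{A refinement}

As in \cite{Berg} and \cite{LL}, it is convenient to prescribe the whole image of
the adelic points in $\widehat B$. Here we must also control the classes outside
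$B$. We do so by means of a homomorphism from the infinite group $\Br(C)^{(t)}$
to a finite group containing $B$.

\begin{thm}\label{refinement}
Let $k$, $B$ and $m$ be as in Theorem \ref{main}, and let $\Lambda$ be a non-empty
subset of $\widehat B$. Then there exist a curve $C$ over $k$, an integer $t$ prime
to $m$, a finite abelian group $\Phi$ with $B\subset\widehat\Phi$, and
homomorphisms
$$\iota:B\To\Br(C)^{(t)},\qquad\rho:\Br(C)^{(t)}\To\widehat\Phi$$
such that
\begin{enumerate}
\item $\rho(\iota(b))=b$ for all $b\in B$, and $\rho$ vanishes on the constant
classes;
\item for each $x\in C(\A_k)$, the character $b\mapsto\langle x,\iota(b)\rangle$
of $B$ belongs to $\Lambda$;
\item for each $\varphi\in\Phi$ with $\varphi_{|B}\in\Lambda$, there is an
$x\in C(\A_k)$ such that
$$\langle x,\beta\rangle=\rho(\beta)(\varphi)\quad\text{for all }
\beta\in\Br(C)^{(t)}.$$
\end{enumerate}
\end{thm}

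\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{refinement}]
Take $\Lambda=\widehat B\setminus\{0\}$. The map $\Phi\to\widehat B$ is
surjective, so $C(\A_k)\neq\varnothing$ by (3). The map $\iota$ is injective by
(1), and $\iota(B)$ obstructs by (2).

Let $B'\subset\Br(C)^{(t)}$ be a subgroup such that $\rho(B')$ does not contain
$B$. Then some character of $\widehat\Phi/\rho(B')$ is non-zero on the image of
$B$. In other words, there is a $\varphi\in\Phi$ that is killed by $\rho(B')$ and
satisfies $\varphi_{|B}\neq0$. The adelic point given by (3) is orthogonal to
$B'$, so $B'$ does not obstruct.

This applies in particular to the proper subgroups of $\iota(B)$, which proves the
first assertion. It also shows that $B\subset\rho(B')$ whenever $B'$ obstructs. In
that case, lift generators of $B$ to $B'$. As $\Br(C)$ is a torsion group, the
lifts generate a finite abelian group with quotient $B$. Such a group has a
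subgroup isomorphic to $B$.
\end{proof}

\begin{rem}
The same argument works for any $\Lambda$: if $B'\subset\Br(C)^{(t)}$ obstructs,
then so does $\iota(\rho(B')\cap B)$. For instance, let $0\neq B_0\subset B$ and let
$\Lambda$ be the set of characters that are non-zero on $B_0$. Then a subgroup of
$\iota(B)$ obstructs exactly when it contains $\iota(B_0)$, as in the theorem of
\cite{LL} for normic bundles.
\end{rem}

\subsection{Preparation for the proof}

Let $w$, $\Phi$ and $C$ be as in Sections \ref{base} and \ref{cover}. We put
$$t=p\,q\,\frac{|J(\F_w)|}{|\Phi|}\qquad\text{and}\qquad\iota=\pi^*\circ j.$$
The integer $t$ is prime to $m$, so $\iota$ takes values in $\Br(C)^{(t)}$.

For $\beta\in\Br(C)^{(t)}$ we have $\beta(H)\in\Br(k)^{(t)}$. We may therefore
define
$$\beta^\circ=\beta-q^{-1}\beta(H)\in\Br(C)^{(t)}.$$
The map $\beta\mapsto\beta^\circ$ is a homomorphism. Since $H$ has degree $q$, it
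kills the constant classes, and $\beta^\circ(H)=0$. By global reciprocity,
$\langle x,\beta\rangle=\langle x,\beta^\circ\rangle$ for all $x\in C(\A_k)$.

\begin{lem}\label{vanishing}
Let $\beta\in\Br(C)^{(t)}$. Then $\beta^\circ(\pi^*P_0)=0$, and
$\beta^\circ(z_v)=0$ for all $v\neq w$.
\end{lem}

\begin{proof}
The divisor $q\,\pi^*P_0=\pi^*\psi^*(\infty)=f^*h^*(\infty)$ is linearly
equivalent to $pH$. The divisor $qz_v$ is linearly equivalent to $H$ by
Proposition \ref{localpoints}(1). Hence both values are killed by $q$. They are
also killed by the order of $\beta^\circ$, which is prime to $q$.
\end{proof}

\begin{lem}\label{rho}
For $\beta\in\Br(C)^{(t)}$, there is a unique character
$\rho(\beta)\in\widehat\Phi$ such that
\begin{equation}\label{defrho}
\rho(\beta)([\overline P])=p^{-1}\,\inv_w\,\beta^\circ(\pi^*P)
\quad\text{for all }P\in C_0(k_w),
\end{equation}
where $p^{-1}$ is taken in $(\Q/\Z)^{(t)}$. The map $\rho$ is a homomorphism, it
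vanishes on the constant classes, and $\rho(\iota(b))=b$ for all $b\in B$.
\end{lem}

\begin{proof}
Let $n$ be the order of $\beta^\circ$. It is prime to $t$, and in particular to
$p$. Consider the homomorphism
$$\Pic(\CC_0)=\Pic(C_{0,k_w})\To\tfrac1n\Z/\Z,\qquad
D\mapsto p^{-1}\,\inv_w\,\beta^\circ(\pi^*D).$$
The reduction map $\Pic(\CC_0)\to\Pic(\overline C_0)$ is surjective by Hensel's
lemma. Its kernel lies in $n\Pic(\CC_0)$ by Lemma \ref{divisible}. So our
homomorphism factors through $\Pic(\overline C_0)$. Its restriction to $J(\F_w)$
factors through $\Phi$, because $n$ is prime to $|J(\F_w)|/|\Phi|$. Let
$\rho(\beta)$ be the resulting character of $\Phi$. Taking $D=P-P_0$ and using
Lemma \ref{vanishing}, we obtain \eqref{defrho}. Uniqueness follows from Lemma
\ref{place}(2). It is clear that $\rho$ is a homomorphism that kills the constant
classes.

Now let $\beta=\pi^*j(b)$. The divisor $\pi_*H$ is a fibre of $\psi$, so it is
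linearly equivalent to $qP_0$. Thus $\beta(H)=q\,j(b)(P_0)=0$ and
$\beta^\circ=\beta$. For $P\in C_0(k_w)$ we get
$$\beta^\circ(\pi^*P)=j(b)(\pi_*\pi^*P)=p\,j(b)(P).$$
By Proposition \ref{classes}, the right hand side of \eqref{defrho} equals
$b([\overline P])$. Hence $\rho(\beta)=b$.
\end{proof}

\subsection{Proof of the refinement}

\begin{proof}[Proof of Theorem \ref{refinement}]
Assertion (1) is contained in Lemma \ref{rho}.

Let $x=(x_v)\in C(\A_k)$, and let $y$ be the reduction of $\pi(x_w)$. By
Proposition \ref{localpoints}(2), only the place $w$ contributes to
$\langle x,\iota(b)\rangle$. By Proposition \ref{classes}, its contribution is
$b([y])$. We have $y\in\mathcal R$ by Proposition \ref{localpoints}(3), so
$[y]_{|B}\in\Lambda$. This proves (2).

Let $\varphi\in\Phi$ be such that $\varphi_{|B}\in\Lambda$. By Lemma
\ref{place}(2), we have $\varphi=[y]$ for some $y\neq\overline P_0$, and then
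$y\in\mathcal R$. Let $x\in C(\A_k)$ be the point with component $x_y$ at $w$ and
$z_v$ at every other place $v$. Let $\beta\in\Br(C)^{(t)}$. By Lemma
\ref{vanishing},
$$\langle x,\beta\rangle=\langle x,\beta^\circ\rangle
=\inv_w\,\beta^\circ(x_y).$$
Proposition \ref{localpoints}(4), applied with $n$ equal to the order of
$\beta^\circ$, gives $p\,\beta^\circ(x_y)=\beta^\circ(\pi^*P_y)$. Together with
\eqref{defrho}, this yields
$$\langle x,\beta\rangle=p^{-1}\,\inv_w\,\beta^\circ(\pi^*P_y)
=\rho(\beta)(\varphi).$$
The point $x$ does not depend on $\beta$, so (3) is proved.
\end{proof}

\subsection{Classes of large order}

We end with an observation in the spirit of Chabauty's method. When that method
succeeds, a few classes of large prime power order already obstruct.

\begin{prop}\label{chabauty}
Let $Y$ be a curve over $k$ with a zero-cycle $D$ of degree one, and suppose that
its Jacobian $J_Y$ has finite Tate--Shafarevich group. Let $v$ be a place above a
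prime $\ell$ with $Y(k_v)\neq\varnothing$, and put $d=[k_v:\Q_\ell]$. Let $W$ be
the $\Q_\ell$-span of $\log J_Y(k)$ in the Lie algebra $\mathfrak j$ of
$J_{Y,k_v}$. If $\log(x-D)\notin W$ for all $x\in Y(k_v)$, then some subgroup of
$\Br(Y)$ generated by $d+1$ classes of $\ell$-power order is orthogonal to no
adelic point.
\end{prop}

\begin{proof}
Let $r\geq1$ be the dimension of $V=\mathfrak j/W$ over $\Q_\ell$. Let
$\gamma:Y(k_v)\to V\setminus\{0\}$ be induced by $x\mapsto\log(x-D)$. The pairs
$(x,L)\in Y(k_v)\times\Hom(V,\Q_\ell^{d+1})$ with $L(\gamma(x))=0$ form a
$\Q_\ell$-analytic manifold of dimension $d+(d+1)(r-1)=(d+1)r-1$. Its image in
$\Hom(V,\Q_\ell^{d+1})$ has measure zero. So there is an $L$ such that
$L\circ\gamma$ has no zero. After scaling, we may assume that $L\circ\log$ maps
$J_Y(k_v)$ into $\Z_\ell^{d+1}$. By compactness, $L\circ\gamma$ has no zero modulo
$\ell^n$ for some $n$. We obtain $d+1$ characters of $J_Y(k_v)$ of $\ell$-power
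order that vanish on $J_Y(k)$ and do not all vanish at any point $x-D$.

By Tate's local duality, these characters are elements of $\HH^1(k_v,J_Y)$. Extend
them by zero at the other places. As the Tate--Shafarevich group is finite, a
family of local classes orthogonal to $J_Y(k)$ comes from $\HH^1(k,J_Y)$
\cite[I.6.13 and I.6.14]{MilneADT}. We may choose the global classes of
$\ell$-power order. Finally, $\HH^1(k,J_Y)$ is identified with the group of
$\beta\in\Br(Y)$ such that $\beta(D)=0$, and under this identification Tate's
pairing with $x-D$ is evaluation at $x$, up to sign \cite{Lichtenbaum}. The
$d+1$ classes so obtained have the required property.
\end{proof}

\begin{rem}
Over $\Q$, one expects the hypothesis of Proposition \ref{chabauty} to hold for a
typical curve without rational points whose rank is small compared with its
genus. Two classes then suffice. We have not determined whether our curves
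satisfy this hypothesis, but it suggests that some exceptional primes are
unavoidable in Theorem \ref{main}(2). We also note that the genus of $C$ depends
on $B$ and $m$. We do not know whether it can be kept bounded.
\end{rem}

\bigskip

\end{document}
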